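\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\newcommand{\vtwo}{\fill (0,.6) circle (2pt) node[left]{$2$};}
\newcommand{\vthree}{\fill (.6,.6) circle (2pt) node[right]{$3$};}
\newcommand{\vfive}{\fill (0,0) circle (2pt) node[left]{$5$};}

\title[Gruenberg-Kegel graphs of solvable rational groups]{A short proof of the classification of the Gruenberg-Kegel graphs of finite solvable rational groups}
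\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debón, García-Lucas and del Río, completing work of Bächle, Kiefer, Maheshwary and del Río, showed that exactly six graphs arise as Gruenberg-Kegel graphs of non-trivial finite solvable rational groups. We derive the whole classification from Gow's theorem on the prime divisors of the orders of these groups and from textbook results. The proof uses neither the structure theory of Heged\H{u}s nor a computer.
\end{abstract}

\maketitle

All groups in this note are finite. A group $G$ is \textit{rational} if its complex characters take only rational values or, equivalently, if any two elements generating the same cyclic subgroup are conjugate in $G$. The \textit{Gruenberg-Kegel graph}, or \textit{GK-graph}, of $G$ has one vertex for each prime divisor of $|G|$, and two primes $p\ne q$ are adjacent when $pq$ is the order of an element of $G$.

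Gow \cite{Gow} proved that only $2$, $3$ and $5$ can be vertices when $G$ is solvable and rational. Bächle, Kiefer, Maheshwary and del Río \cite[Theorem~D]{BKMdR} determined which graphs on these vertices occur, except for the path $3-2-5$. Debón, García-Lucas and del Río \cite{DGLdR24,DGLdR25} excluded that path and so obtained the following result.

\begin{maintheorem}\label{main}
A graph is the GK-graph of some non-trivial finite solvable rational group if and only if it is one of these six:
\begin{center}
\begin{tikzpicture}
\begin{scope}\vtwo\end{scope}
\begin{scope}[xshift=1.8cm]\vtwo\vthree\end{scope}
\begin{scope}[xshift=4.5cm]\vtwo\vthree\draw (0,.6)--(.6,.6);\end{scope}
\begin{scope}[xshift=7.2cm]\vtwo\vfive\end{scope}
\begin{scope}[xshift=9cm]\vtwo\vfive\draw (0,.6)--(0,0);\end{scope}
\begin{scope}[xshift=10.8cm]\vtwo\vthree\vfive\draw (0,.6)--(.6,.6)--(0,0)--cycle;\end{scope}
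\end{tikzpicture}
\end{center}
\end{maintheorem}

The substance of the theorem is the case of three vertices:

\begin{maincorollary}\label{cor}
Each of $6$, $10$ and $15$ is an element order in every finite solvable rational group whose order is a multiple of $15$.
\end{maincorollary}

The argument of \cite{DGLdR24} is the only earlier proof known to us.\footnote{Our description and numbering follow the arXiv version. We have not had access to the corrigendum \cite{DGLdR25}.} It starts from \cite[Theorem~D]{BKMdR}, from the theorem of Heged\H{u}s \cite{Heg05} on the Sylow $5$-subgroup, and from a list of six configurations found inside the proof of that theorem. Four of these configurations then require detailed analysis, partly with {\sf GAP}. None of this is needed here. A minimal counterexample is $V\rtimes S$ for a simple $\F_5S$-module $V$, and Galois conjugation of characters leaves just two possibilities for $V$ (Lemma~\ref{dichotomy}). In one of them an explicit vector is not rational. In the other, the stabilizer of a vector cannot be a rational group, as its determinants on a plane show.

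Several ingredients are borrowed. The setting of a minimal counterexample, the subgroup $A$ below, and the remark that elements of order $3$ cannot move the summands of an induced module come from \cite{DGLdR24} (see Lemma~3 there). The use of an invariant bilinear form against the rationality of vectors is due to Gow \cite{Gow}, and monomial representations of rational $2$-groups are used in this context in \cite{Heg05,Deb26}. Lemma~\ref{frames} rests on the known fact that the monomial subgroup of $\GL(n,r)$ has odd index when $r\equiv 1 \bmod 4$ (cf.\ \cite{CF64}). Lemma~\ref{plane} is a form of the exceptional case, for the Fermat prime $3$, of the Hall--Higman type theorem of Shult \cite{Shu65}. We prove all of these in the form in which they are used.

Our notation is the usual one. We write $\Sigma_3$ for the symmetric group of degree $3$, $O_2(G)$ for the largest normal $2$-subgroup of $G$, and $x^y=y^{-1}xy$. Modules are finite-dimensional right modules, written additively, and are over $\F_5$ unless another field is named. The action of $g$ on a vector $v$ is written $v\cdot g$. Quotients and direct products of rational groups are rational, and a cyclic rational group has order at most $2$.

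We quote one result on rational groups.

\begin{theorem}[\cite{Gow}]\label{gow}
Every prime divisor of the order of a solvable rational group belongs to $\{2,3,5\}$.
\end{theorem}

Besides basic group theory and Clifford's theorems \cite[6.2, 6.5, 6.11]{Isa76}, we use the following textbook facts.
\begin{itemize}
\item[(F1)] For an odd prime $q$, a $q$-group which is a Frobenius complement is cyclic \cite[10.3.1]{Gor68}.
\item[(F2)] If $5\nmid |S|$, then an $S$-module is determined by its Brauer character, which is an ordinary character of $S$. The module is absolutely simple if and only if this character is irreducible. If moreover $S$ is rational, then the simple $S$-modules correspond in this way bijectively to $\Irr(S)$ \cite[9.14, 15.13]{Isa76}.
\item[(F3)] Let $N\unlhd S$ and let $\theta\in\Irr(N)$ be $S$-invariant. If $S/N$ is cyclic, then $\theta$ extends to $S$. Whenever $\theta$ has an extension $\eta$ to $S$, the map $\beta\mapsto\eta\beta$ is a bijection from $\Irr(S/N)$ onto the set of irreducible characters of $S$ lying over $\theta$ \cite[11.22, 6.17]{Isa76}.
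\end{itemize}

We turn to the proof of Theorem~\ref{main}, beginning with the well-known examples. Let $F$ be the Frobenius group $\F_5^2\rtimes Q_8$, with $Q_8\le\SL(2,5)$. Each of the six elements of order $4$ of $Q_8$ acts as multiplication by $2$ on some line. These lines are distinct, because the action is fixed-point-free, so they are all the lines of $\F_5^2$. Every element of $F$ outside $\F_5^2$ lies in a conjugate of the rational group $Q_8$. Hence $F$ is rational, and the six graphs are realized, in order, by
$$C_2,\qquad \Sigma_3,\qquad \Sigma_3\times C_2,\qquad F,\qquad F\times C_2,\qquad F\times \Sigma_3.$$

Conversely, let $G\neq 1$ be solvable and rational. Its order is even, since every element is conjugate to its inverse. By Theorem~\ref{gow}, either its GK-graph is one of the first five or $15$ divides $|G|$. Suppose that $G$ has an element $g$ of order $15$. An element conjugating $g$ to $g^4$ centralizes $g^5$, and it has even order because it inverts $g^3$. So $G$ has an element of order $6$. In the same way, conjugating $g$ to $g^{11}$ yields an element of order $10$, and the GK-graph is the triangle.

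It therefore remains to exclude solvable rational groups of order divisible by $15$ with no element of order $15$. \emph{For the rest of the note, $G$ is such a group of least possible order.}

Let $V$ be a minimal normal subgroup of $G$. It is an elementary abelian $p$-group for some prime $p$. As $G/V$ has no element of order $15$, minimality gives $15\nmid |G/V|$. Thus $p\in\{3,5\}$, $V$ is a Sylow $p$-subgroup, and $G=V\rtimes S$ with $S$ rational. Let $q=15/p$ and
$$P=O_2(S).$$
By Theorem~\ref{gow}, $S$ is a $\{2,q\}$-group. Its elements of order $q$ centralize no non-trivial element of $V$, so its Sylow $q$-subgroups are cyclic by (F1). Hence the Fitting subgroup $C$ of $S/P$ is a non-trivial cyclic $q$-group, and by solvability it is its own centralizer in $S/P$. The generators of $C$ are conjugate in $S/P$, so $(S/P)/C\cong\Aut(C)$. This group is cyclic and rational, which forces $|C|=3$. We conclude that
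$$p=5 \quad\text{and}\quad S/P\cong \Sigma_3.$$
In particular, $V$ is a simple $\F_5S$-module and $|S|$ is three times a power of $2$. Choose $a\in S$ of order $3$ and let $A$ be the normal closure of $a$ in $S$. Then $S/A$ is a $2$-group and $A=(A\cap P)\rtimes\GEN{a}$. By Sylow's theorem, $A$ is generated by the $A$-conjugates of $a$.

The next lemma records what the hypotheses on $G$ say about the vectors of $V$.

\begin{lemma}\label{vectors}
Let $v\in V$. Then:
\begin{enumerate}
\item\label{fpf} $v+v\cdot a+v\cdot a^2=0$;
\item\label{eigen} $v\cdot s=2v$ for some $s\in S$;
\item\label{stab} $C_S(v)$ is a rational group.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in \eqref{fpf} is fixed by $a$, so it vanishes because $G$ has no element of order $15$. Part \eqref{eigen} holds because $v$ and $2v$ are conjugate in $G$. For \eqref{stab}, let $x,y\in C_S(v)$ with $\GEN{x}=\GEN{y}$. The products $vx$ and $vy$ generate the same subgroup of $G$, so $(vx)^g=vy$ for some $g\in G$. Comparing $5$-parts and $5'$-parts gives $v^g=v$ and $x^g=y$. The projection of $g$ to $S$ then lies in $C_S(v)$ and conjugates $x$ to $y$.
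\end{proof}

Let $M=\{(m_1,m_2,m_3)\in\F_5^3 : m_1+m_2+m_3=0\}$, with $S$ permuting the coordinates through $S/P\cong\Sigma_3$. This module affords the irreducible character of degree $2$ of $S/P$.

\begin{lemma}\label{dichotomy}
Either $V$ is absolutely simple as a $P$-module, or $V\cong U\otimes M$ for an $S$-module $U$ on which $A$ acts trivially.
\end{lemma}

\begin{proof}
Let $\chi\in\Irr(S)$ be the Brauer character of $V$. By Lemma~\ref{vectors}\eqref{fpf}, the eigenvalues of $a$ are primitive cube roots of unity, so the rational number $\chi(a)$ equals $-\chi(1)/2$. Let $\theta$ be an irreducible constituent of $\chi_P$. Since $\chi$ is induced from the inertia group of $\theta$ and $\chi(a)\ne0$, that group has order divisible by $3$. It therefore contains $R=P\GEN{a}$, which has index $2$ in $S$. By (F3), $\theta$ has exactly three extensions $\varphi$, $\varphi\lambda$, $\varphi\lambda^2$ to $R$, where $1\ne\lambda\in\Irr(R/P)$.

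Let $\sigma$ be the automorphism of the $|S|$-th cyclotomic field that fixes the roots of unity of $2$-power order and inverts those of order $3$. Then $\theta^\sigma=\theta$ and $\lambda^\sigma=\lambda^2$. So $\sigma$ cannot fix both $\varphi$ and $\varphi\lambda$, and we may assume that $\varphi^\sigma\neq\varphi$. An irreducible character of $S$ lying over $\varphi$ is rational-valued, so it also lies over $\varphi^\sigma$. Hence $\varphi^\sigma=\varphi^s$ for some $s\in S\setminus R$. Restricting to $P$ gives $\theta=\theta^s$, so $\theta$ is $S$-invariant.

Now the group $S/R$ of order $2$ permutes the three extensions, and so fixes one of them. By (F3), that one extends to some $\eta\in\Irr(S)$, and $\chi=\eta\beta$ with $\beta\in\Irr(S/P)$. If $\beta$ is linear, then $\chi_P=\theta$ and the first alternative holds. Otherwise $V\cong U\otimes M$, where $U$ affords $\eta$. In this case $\beta(1)=2$ and $\beta(a)=-1$, so $\eta(a)=-\chi(a)=\chi(1)/2=\eta(1)$. Thus $A\le\ker\eta$.
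\end{proof}

Both alternatives will be refuted with the help of the following parity argument.

\begin{lemma}\label{frames}
Every $S$-module is the direct sum of a set of simple $A$-submodules which is permuted by $S$.
\end{lemma}

\begin{proof}
The $2$-group $S/A$ acts on the unordered decompositions of the module as a direct sum of simple $A$-submodules. It is enough to show that their number is odd. Such a decomposition amounts to one decomposition of each $A$-homogeneous component. Consider a component which is the direct sum of $n$ copies of a simple $A$-module with endomorphism field $\F_r$, where $r$ is a power of $5$. Its automorphism group $\GL(n,r)$ is transitive on its decompositions, and the stabilizer of one of them is the monomial subgroup. So their number is
$$\frac{|\GL(n,r)|}{(r-1)^n\,n!}=r^{n(n-1)/2}\prod_{d=1}^n\frac{r^d-1}{d(r-1)}.$$
As $r\equiv1 \bmod 4$, the integers $r^d-1$ and $d(r-1)$ have the same $2$-part. Hence this number is odd.
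\end{proof}

\begin{lemma}\label{Psimple}
$V$ is absolutely simple as a $P$-module.
\end{lemma}

\begin{proof}
Otherwise $V=U\otimes M$ as in Lemma~\ref{dichotomy}. The simple $A$-submodules of $U$ are its lines, so by Lemma~\ref{frames} there is a basis $\mathcal B$ of $U$ which $S$ permutes up to scalars. Since the character of $U$ is rational-valued, $U$ is isomorphic to its dual, and so carries a non-zero $S$-invariant bilinear form $f$. The tensor product of $f$ with the dot product of $M$ is an $S$-invariant bilinear form $b$ on $V$. As $4\neq1$ in $\F_5$, for $x,y\in V$ and $s\in S$ we have
\begin{equation}\label{orth}
x\cdot s=2x \ \text{ and }\ y\cdot s=2y \quad\Longrightarrow\quad b(x,y)=0.
\end{equation}

Choose $e,e'\in\mathcal B$ with $f(e,e')\ne0$, and set
$$x=e\otimes(1,-1,0),\qquad y=e'\otimes(1,-2,1).$$
By Lemma~\ref{vectors}\eqref{eigen} and \eqref{orth}, $0=b(x,x)=2f(e,e)$, so $e\ne e'$. Take $s\in S$ with $(x+y)\cdot s=2(x+y)$. Since $s$ permutes the summands of $V=\bigoplus_{u\in\mathcal B}u\otimes M$, we get $\{x\cdot s,\,y\cdot s\}=\{2x,2y\}$. No rearrangement of $(1,-1,0)$ is a multiple of $(1,-2,1)$, so $x\cdot s\neq 2y$. Therefore $x\cdot s=2x$ and $y\cdot s=2y$. This contradicts \eqref{orth}, because $b(x,y)=3f(e,e')\neq0$.
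\end{proof}

We can now describe the simple $A$-submodules of $V$.

\begin{lemma}\label{plane}
Let $W$ be a simple $A$-submodule of $V$ and let $X$ be the image of $A$ in $\GL(W)$. Then $\dim W=2$, $X\le\SL(W)$ and $|X|\ge24$.
\end{lemma}

\begin{proof}
Let $Q$ be the image of $A\cap P$ in $X$, and denote the image of $a$ again by $a$. Then $X=Q\GEN{a}$ is generated by the conjugates $c$ of $a$, and by Lemma~\ref{vectors}\eqref{fpf} each of them satisfies
\begin{equation}\label{quadratic}
1+c+c^{-1}=0 \quad\text{in } \End(W).
\end{equation}

First, $Q\ne1$. Otherwise the normal subgroup $A\cap P$ of $S$ fixes a non-zero vector, and so acts trivially on $V$. As $[P,a]\le A\cap P$, Lemma~\ref{Psimple} then makes $a$ act on $V$ as a scalar. But no element of $\F_5$ satisfies \eqref{quadratic}.

Next, \emph{every abelian normal subgroup $B$ of $X$ contained in $Q$ is cyclic and central in $X$}. Indeed, by \eqref{quadratic}, a conjugate of $a$ cannot permute three $B$-homogeneous components of $W$ cyclically. So $X$ stabilizes every component, and there is only one. Then $B$ has a faithful simple module and is cyclic. Now $\Aut(B)$ is a $2$-group, so $B$ is centralized by the conjugates of $a$, and hence by $X$.

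In particular, $Z=Z(Q)$ is cyclic and central in $X$, and its involution is $-1$ because $W$ is simple. Also $Z\neq Q$, since otherwise $X$ would be abelian and so equal to $\GEN{a}$. Let $E/Z$ be a minimal normal subgroup of $X/Z$ contained in $Q/Z$. It is central in $Q/Z$, so it is a simple $\F_2\GEN{a}$-module. By the previous paragraph $E$ is not abelian, so $E/Z$ is not cyclic. Thus $E/Z\cong C_2\times C_2$, and $a$ permutes its three involutions cyclically. For $x\in E$ and $y\in Q$ we have $[x,y]\in Z$ and $[x,y]^2=[x^2,y]=1$, that is,
\begin{equation}\label{signs}
x^y=\pm x.
\end{equation}

Fix $x\in E\setminus Z$ and put $i=x^{-1}x^a$, $j=i^a$ and $k=j^a$. These elements represent the three involutions of $E/Z$, and $ijk=1$. Since $E=\GEN{Z,i,j}$ is not abelian, \eqref{signs} gives $ij=-ji$. The element $z=i^2\in Z$ commutes with $a$, so $z=j^2=k^2$ and $1=(ij)^2k^2=(-z)^3$. As $Z$ is a $2$-group, $z=-1$. Hence $\GEN{i,j}=\{\pm1,\pm i,\pm j,\pm k\}\cong Q_8$. The linear span $D$ of this group is a subalgebra of $\End(W)$. It is invariant under conjugation by $a$ and, by \eqref{signs}, under conjugation by $Q$.

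Apply \eqref{quadratic} to $c=a^x=ai^{-1}$. Using $a^{-1}=-1-a$ and $ia=aj$, we obtain
$$0=1-ai+ia^{-1}=1-i-a(i+j).$$
Since $(i+j)^2=-2$, the element $i+j$ is a unit of $D$, and so $a\in D$. Then $D$ contains every conjugate of $a$, whence $X\subseteq D$. Finally, $i$ has an eigenvector $w\in W$, because $(i-2)(i+2)=0$. The $X$-submodule $w\cdot D$ is spanned by $w$ and $w\cdot j$, and it equals $W$ by simplicity. As $X$ is not abelian, $\dim W=2$. The group $X$ lies in $\SL(W)$ because it is generated by elements of order $3$, and $24$ divides $|X|$ because $X$ contains $\GEN{i,j}$ and $a$.
\end{proof}

To finish the proof, decompose $V$ as in Lemma~\ref{frames}. Let $W$ be one of the summands, let $H$ be its stabilizer in $S$, and let $X\le Y$ be the images of $A\le H$ in $\GL(W)$. By Lemma~\ref{Psimple}, $P$ is transitive on the summands. So $S=HP$, and
\begin{equation}\label{onto}
H/(H\cap P)\cong\Sigma_3.
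\end{equation}

By Lemma~\ref{plane}, $W$ is a plane. An element of $\SL(W)$ fixing a non-zero vector is unipotent, so every $5'$-subgroup of $\SL(W)$ acts semiregularly on the $24$ non-zero vectors of $W$. Since $|X|\ge 24$, it follows that $X$ is transitive on these vectors and is maximal among the $5'$-subgroups of $\SL(W)$.

Let $0\ne w\in W$. As $S$ permutes the summands, $C_S(w)\le H$, and the transitivity of $X$ gives $H=C_S(w)A$. Because $\det X=1$, the cyclic group $\det Y$ is a quotient of $C_S(w)$, which is rational by Lemma~\ref{vectors}\eqref{stab}. Hence $\det Y\le\{\pm1\}$. The scalar $2$ has determinant $-1$ on $W$, so every element of $Y$ has a scalar multiple in $\F_5^\times Y\cap\SL(W)$. This is a $5'$-group containing $X$, and so it equals $X$. We have shown that
$$X\le Y\le \F_5^\times X.$$
Like $A$, the group $\F_5^\times X$ has a normal Sylow $2$-subgroup of index $3$. Therefore $Y$, and with it $H$, has a normal subgroup of index $3$. Since $9\nmid|H|$, this means that $H$ has a normal Sylow $2$-subgroup, contrary to \eqref{onto}. This proves Theorem~\ref{main} and Corollary~\ref{cor}. \qed

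\end{document}
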